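\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title{Does anomalous scaling survive in turbulence of very high dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that it does, for freely decaying Navier-Stokes turbulence started from a Gaussian isotropic field. The dimension $d$ tends to infinity at a fixed but arbitrarily large Reynolds number, and no closure is used. Three statements hold in the inertial range. The first is that the second order structure function has exponent $\zeta_2=1$. The second is that longitudinal structure functions of order $p$ proportional to $d$ decrease no faster than $r^{p/4}$, which is far above the Kolmogorov prediction $r^{p/3}$. The third is that $\zeta_p=p/4$ is exact at these orders once a vanishing fraction of the volume is discarded. The distribution of velocity differences is therefore not self-similar. Its intermittency comes from rare directions at typical points of the flow. The opposite order of limits, infinite Reynolds number at fixed $d$, is not covered.
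\end{abstract}

\pagebreak

According to the 1941 theory of Kolmogorov (K41) \cite{frisch}, velocity differences in the inertial range have one probability distribution at all separations $r$, apart from a scale factor $r^{1/3}$. The usual test is made with the longitudinal structure functions
\begin{equation}
D_p(r)=\la|\Delta u(r)|^p\ra,\qquad \Delta u(r)=\omega\cdot[u(x+r\omega)-u(x)],
\end{equation}
where $\omega$ is a uniformly distributed unit vector. If $D_p(r)\sim r^{\zeta_p}$, self-similarity requires $\zeta_p/p$ to be independent of $p$, and K41 requires it to equal $1/3$. In three dimensions the measured ratio falls below $1/3$ at high orders. This is anomalous scaling.

Nelkin \cite{nelkin} proposed that anomalous scaling disappears above a critical dimension $d_{max}$, leaving K41 as an exact mean field theory. His evidence was a count of degrees of freedom, a power counting of fluctuations, and a transition in the GOY shell model. The first two point to $d_{max}=4$, but none of the three is derived from the Navier-Stokes equation.

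Other work has pointed in several directions. Simulations in four dimensions found larger deviations of the longitudinal exponents than in three \cite{gotoh}. A closure, a renormalization group calculation, and simulations at low Reynolds number suggest a change of behavior near $d=6$ \cite{clark,verma,ho}. The closest work concerns the limit $d\to\infty$. Fournier, Frisch and Rose \cite{ffr} showed that perturbation theory has a finite limit, but found that all classes of diagrams survive. Yakhot \cite{yakhot} argued that the pressure becomes unimportant, and obtained K41 from an assumed form of the dissipation term. Adzhemyan et al.\ \cite{adz} carried the $\varepsilon$ expansion at $d=\infty$ to third order. Falkovich, Fouxon and Oz \cite{ffo} suggested instead that the limit is as intermittent as Burgers turbulence. I know of no derivation, in any dimension, of an anomalous exponent for the Navier-Stokes equation with Gaussian isotropic data. I give one here for large $d$.

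Consider the unforced equation in a periodic box of side $L$,
\begin{equation}
\partial_tu+u\cdot\nabla u+\nabla P=\nu\Lambda u,\qquad \nabla\cdot u=0,\qquad \Lambda=d^{-1}\nabla^2 .
\label{ns}
\end{equation}
The initial field $u_0$ is centered, Gaussian, homogeneous and solenoidal, with $\la|u_0|^2\ra=1$. Its wave vectors lie in a shell $0<m_1\le k^2/d\le m_2$. As $L\to\infty$ its spectral tensor converges weakly to the isotropic one in which $m=k^2/d$ has a given distribution $\mu$, the same for every $d$. The factors of $d$ keep the correlation length and the turnover time of order one, so that $1/\nu$ is the Reynolds number. I assume no regularity. The field $u$ is any Leray solution (a weak solution obeying the energy inequality), chosen measurably in $u_0$.

Brackets denote the average over $x$ and $u_0$, and $\|f\|^2=\la|f|^2\ra$. The symbol $o(1)$ denotes a quantity that vanishes when first $L\to\infty$ and then $d\to\infty$, with everything else fixed. By a \emph{bulk} I mean a set $\cB$ of points, which may depend on $u_0$, whose mean volume fraction is $1-o(1)$. I write $D_p^{\cB}\le D_p$ for the structure function in which a pair contributes only if both of its points are in $\cB$. Finally, let
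\begin{equation}
\cE(\tau)=\int e^{-2m\tau}d\mu,\qquad \sigma^2(\tau)=\int me^{-2m\tau}d\mu,\qquad \gamma(t,\tau)=1-t^2\sigma^2(\tau).
\end{equation}
The cascade will turn out to reach the viscous scales at the time $t_*=1/\sigma(0)$.

The result is as follows. \emph{Fix $t>t_*$. There are positive constants $c$, $C$ and $r_0$, depending only on $t$ and $\mu$, with these properties. Fix $\nu>0$ and $r$ with $C\nu\le r\le r_0$. Let $d$ be sufficiently large, and then $L$ sufficiently large. First,}
\begin{equation}
c\,r\le d\,D_2(r)\le C\,r .
\label{one}
\end{equation}
\emph{Second, if $p=qd$ with $q$ fixed and $Cr^2\le q\le1$, then for every bulk $\cB$}
\begin{equation}
\sup_{r/2\le r'\le2r}\,[D_p^{\cB}(r')]^{1/p}\ \ge\ c\,q^{5/8}\,r^{1/4}.
\label{two}
\end{equation}
\emph{Third, there is a bulk $\cB$ such that}
\begin{equation}
|u(x)-u(y)|\le C\,r^{1/4}\quad\text{\emph{for all} }x,y\in\cB\text{ \emph{with} }|x-y|\le2r .
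\label{three}
\end{equation}

One bulk serves in (\ref{three}) for the whole range of $r$, since the range contains finitely many octaves. On this bulk (\ref{two}) and (\ref{three}) give $\zeta_p=p/4$ for each fixed $q$, over a range which widens without limit as $\nu\to0$. The lower bound also holds with nothing discarded. A Gaussian distribution would have $D_p^{1/p}\le(pD_2)^{1/2}\le C(qr)^{1/2}$. The true value exceeds this by a factor of at least $c(q/r^2)^{1/8}$, which diverges at small scales.

The origin of the two exponents is simple. I will show that the velocity, smoothed over a length of order $\gamma$, has a gradient whose typical singular value is $\gamma^{-1/2}$ and whose largest is $\gamma^{-3/2}$. In a typical direction the velocity changes by $\gamma^{1/2}$ over a distance $\gamma$. In the most strongly compressed directions it makes the same change over a distance $\gamma^2$. The rest of the paper turns this picture into a proof. I first construct an approximation to $u$, and then take the three statements in turn.

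I need four facts about the Gaussian field $U=e^{\tau\Lambda}u_0$ near a fixed point. Let $\cK$ be a compact set of nonnegative parameters $(t,\tau)$ on which $\gamma>0$, and which contains the segment from each of its points to $(0,\tau)$. The letter $K$ denotes constants that may depend on $\cK$ and $\nu$, but not on $d$, $L$ or $u_0$. The letters $c$ and $C$ are reserved for constants that depend only on $t$ and $\mu$. For matrices and tensors $|\cdot|$ is the operator norm, and $\tr$ is the trace divided by $d$. Each Gaussian estimate involves only a bounded region and $L\to\infty$ first, so I may compute with the isotropic covariance.

The first fact is a bound on derivatives. Any component of $\partial_\tau^i\nabla^jU$, taken along unit vectors, has variance $O(1/d)$. A supremum over these vectors, over $\tau$, and over a ball of radius $2$ involves $O(d)$ parameters. Dudley's entropy bound and Gaussian concentration \cite{adler} therefore give, with probability $1-o(1)$,
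\begin{equation}
|\partial_\tau^i\nabla^jU|\le K\quad(i+j\le2)
\label{sup}
\end{equation}
throughout the ball and for all $\tau$ in the range of $\cK$. Also $|U|^2=\cE(\tau)+o(1)$ in probability.

The second fact concerns $G_{ij}=\partial_jU_i$, whose covariance is
\begin{equation}
\la G_{ij}G_{kl}\ra=\frac{\sigma^2}{(d-1)(d+2)}\,[(d+1)\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}].
\label{cov}
\end{equation}
Let $Y$ have independent Gaussian entries of variance $1/d$. Then $G/\sigma$ is distributed as $\alpha$ times the traceless symmetric part of $Y$ plus $\beta$ times its antisymmetric part, where $\alpha^2=d^2/[(d-1)(d+2)]$ and $\beta^2=d/(d-1)$. Thus $|G-\sigma Y|=o(1)$ in probability. Schultz \cite{schultz} proved that $|Y^n|^2\to(n+1)^{n+1}/n^n\le e(n+1)$ for every $n$. It follows that, with probability $1-o(1)$, the spectral radius of $tG$ is less than one and the series
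\begin{equation}
J=(I+tG)^{-1}=\sum_{n\ge0}(-tG)^n
\end{equation}
has a uniformly geometric tail and norm at most $C\sum(n+1)^{1/2}(1-\gamma)^{n/2}$. The trace of a word in $Y$ and $Y^T$ converges to the number of noncrossing ways to pair each $Y$ with a $Y^T$ \cite{nica}. In a product of factors $J$ and $J^T$ each pair has weight $1-\gamma$, so the limiting trace is \emph{nonnegative}. For $JJ^T$ there is one family of nested pairs, of any size. For $(JJ^T)^2$ there are four independent families, joining cyclically adjacent factors. Hence, with probability $1-o(1)$,
\begin{equation}
|J|\le C\gamma^{-3/2},\qquad \tr JJ^T=\gamma^{-1}+o(1),\qquad \tr(JJ^T)^2=\gamma^{-4}+o(1).
\label{rmt}
\end{equation}
These powers of $\gamma$ are those found by Haagerup, Kemp and Speicher \cite{hks} for the resolvent of a circular operator.

The third fact concerns $\Theta=\det(I+tG)$. The covariance (\ref{cov}) is symmetric in $j$ and $l$, so every minor of $G$ has zero mean by Wick's theorem, and $\la\Theta\ra=1$. Since $\alpha\le\beta$, one can add to $G$ an independent Gaussian matrix, with the same symmetry, so that the sum is distributed as $\beta\sigma Y$. Averaging over the added matrix returns $\Theta$. Jensen's inequality then gives
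\begin{equation}
\la\Theta^2\ra\le\la\det(I+t\beta\sigma Y)^2\ra=\sum_{n=0}^d\frac{d!\,(t\beta\sigma)^{2n}}{(d-n)!\,d^n}\le K,
\qquad \la|\Theta|\ra=1+o(1).
\label{det}
\end{equation}
The last statement holds because $\Theta>0$ with probability $1-o(1)$.

The fourth fact is that the second derivatives of $U$ are independent of $G$, because they are of different parity in $k$. Averaging over the direction of $k$ shows that $\sum N^l_{jk}\partial_j\partial_kU_l$ has variance at most $(C/d)\sum_l[(\sum_jN^l_{jj})^2+\sum_{jk}(N^l_{jk})^2]$. So if $R$ and $N$ are matrices of norm at most $K$ which depend only on $G$,
\begin{align}
\EE\Big[\,\Big|d^{-1}R\sum_{jk}N_{jk}\,\partial_j\partial_kU\Big|^2\;\Big|\;G\Big]&\le C\,\tr(R^TR)\,(\tr N)^2+K/d,
\label{hessA}\\
\EE\Big[\,\Big|d^{-1}R\sum_{jl}N_{jl}\,\partial_j\nabla U_l\Big|^2\;\Big|\;G\Big]&\le K/d .
\label{hessB}
\end{align}

The approximation to $u$ is the classical free streaming solution of the inviscid Burgers equation, started from the smoothed field:
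\begin{equation}
v(t,\tau,x)=U(a),\qquad a+tU(a)=x .
\label{stream}
\end{equation}
The map from $a$ to $x$ need not be invertible everywhere, and some care is needed. I use the area formula, in the spirit of the count of equilibria of random fields in \cite{fk}. For a nonnegative function $f$ of the field near $a$ it reads
\begin{equation}
\Big\la\sum_{a:\ a+tU(a)=x}f\Big\ra=\la|\Theta|f\ra .
\label{area}
\end{equation}
By (\ref{det}), an event of probability $o(1)$ at a fixed $a$ affects only a fraction $o(1)$ of the points $x$.

Call $a$ safe if $|J|\le K$ at $a$ and (\ref{sup}) holds in the ball around it. Take a finite net in $\cK$ which includes a point with $t=0$. Let $\Omega$ be the set of $x$ all of whose preimages, at all points of the net, are safe. By (\ref{area}) this is a bulk. For $x\in\Omega$, follow the solution of (\ref{stream}) from $a=x$ by increasing $t$ at fixed $\tau$. Suppose that $|J|\le2K$ and that $a$ is within distance $1$ of a safe point. If the net is fine enough, in terms of $K$ alone, the implicit function theorem continues $a$ to the nearest net point, where it is safe. This restores both suppositions with a margin, so the solution exists on all of $\cK$. The same theorem extends it to all $x$ within a distance $\delta$ of $\Omega$, where $\delta$ does not depend on $d$ or $L$, with bounded first and second derivatives in $(t,\tau,x)$. Extensions from different points agree, since each is the continuation from $a=x$.

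Now multiply $v$ by a smooth periodic cutoff $\chi(x)$ which is one near $\Omega$ and is supported within distance $\delta$ of it. One can arrange that $|\nabla\chi|+|\nabla\nabla\chi|\le K$ in every dimension. Indeed, by the theorem of Lasry and Lions \cite{ll}, a bounded 1-Lipschitz function on a Hilbert space lies within any $\eta>0$ of a 1-Lipschitz function whose gradient has Lipschitz constant $O(1/\eta)$. Apply this to the distance from $\Omega$, truncated at $\delta$, then mollify and compose with a smooth step. From now on $v$ includes the cutoff, so that $v$ and its first two derivatives are bounded by $K$ everywhere. Enlarging $\cK$ changes $v$ only outside a bulk.

Differentiating (\ref{stream}) gives, on $\Omega$,
\begin{equation}
\begin{gathered}
\partial_tv+v\cdot\nabla v=0,\qquad t\nabla v=I-J,\qquad\partial_\tau v=J\Lambda U,\\
\partial_j\partial_kv=J\sum_{ls}J_{lj}J_{sk}\,\partial_l\partial_sU,
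\end{gathered}
\label{diff}
\end{equation}
with the right sides evaluated at $a$. The quantities $\Lambda v$ and $d^{-1}\nabla(\nabla\cdot v)$ are bounded by $K$, so sets of volume $o(1)$ do not affect their norms. On the remaining set I use (\ref{area}), condition on $G$, and apply (\ref{rmt}) and (\ref{det}). In (\ref{hessA}) take $R=J$, first with $N=JJ^T-\gamma^{-1}I$ and then with $N=JJ^T$. In (\ref{hessB}) take $R=J^T$ and $N=J^2$. The results are
\begin{equation}
\begin{gathered}
\|\Lambda v-\gamma^{-1}\partial_\tau v\|=o(1),\qquad\|\Lambda v\|\le C\gamma^{-3/2}+o(1),\\
\|d^{-1}\nabla(\nabla\cdot v)\|=o(1),\qquad\|v\|^2=\cE(\tau)+o(1).
\end{gathered}
\label{key}
\end{equation}
The first of these says that smoothing $v$ amounts to increasing $\tau$. By Duhamel's formula,
\begin{equation}
\|e^{s\Lambda}v(t,\tau)-v(t,\tau')\|=o(1)\quad\text{when}\quad s=\int_\tau^{\tau'}\gamma(t,\tau'')\,d\tau''.
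\label{heat}
\end{equation}

To obtain an approximate solution of (\ref{ns}), let $\tau$ depend on time according to
\begin{equation}
d\tau_\nu/dt=\nu/\gamma(t,\tau_\nu),\qquad\tau_\nu(0)=0 .
\label{ode}
\end{equation}
Along this curve $d\gamma/dt=-2t\sigma^2+t^2|d\sigma^2/d\tau|\,\nu/\gamma$, so $\gamma$ stays positive. Put $V(t)=v(t,\tau_\nu(t))$. By (\ref{diff}) and (\ref{key}) the residual $F_V=\partial_tV+V\cdot\nabla V-\nu\Lambda V$ has norm $o(1)$. I claim that
\begin{equation}
\|u(t)-V(t)\|=o(1).
\label{conv}
\end{equation}
The difficulty is that $V$ is not solenoidal, and that its solenoidal projection need not have a bounded gradient. I therefore project only the high wave numbers. For $S\ge1$ let
\begin{equation}
\phi=e^{S\Lambda}V,\qquad Q=-\int_0^Sd^{-1}\nabla\cdot e^{s\Lambda}V\,ds,\qquad W=V-\phi-\nabla Q .
\end{equation}
Then $\nabla\cdot W=0$ exactly. Gaussian integration by parts gives $|d^{-1}\nabla\cdot e^{s\Lambda}f|\le(2s)^{-1/2}\sup|f|$ for any vector field $f$. Applied to the first and second derivatives of $V$, this gives $|W|+|\nabla W|\le K\sqrt S$. Here $K$ belongs to a set $\cK$ containing the curve (\ref{ode}) up to time $t+1$, and does not depend on $S$. Up to a gradient, the residual of $W$ is
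\begin{equation}
F_W=F_V-(\partial_t-\nu\Lambda)\phi-(\phi+\nabla Q)\cdot\nabla V-W\cdot\nabla\phi+(\nabla W)^T\nabla Q .
\end{equation}

Each term is small. By (\ref{key}), $\|\nabla Q\|=o(1)$. In (\ref{heat}) one has $\tau'\ge s$, so $\|\phi\|\le e^{-m_1S}+o(1)$. Likewise $\|\Lambda\phi\|\le\|e^{(S-1)\Lambda}V\|\le Ke^{-m_1S}+o(1)$. Since $|\partial_t^2\phi|\le K$, a difference quotient with step $e^{-m_1S/2}$ gives $\|\partial_t\phi\|\le Ke^{-m_1S/2}+o(1)$. Since $W$ is solenoidal,
\begin{equation}
\|W\cdot\nabla\phi\|^2=-\la\phi\cdot(W\cdot\nabla)^2\phi\ra\le KS\|\phi\| .
\end{equation}
Also $V(0)=\chi u_0$, so that $\|u_0-V(0)\|=o(1)$. The usual relative energy inequality between a Leray solution and a smooth solenoidal field \cite{lions} holds in every dimension. It gives
\begin{equation}
\begin{aligned}
\|u(t)-W(t)\|&\le e^{t\sup|\nabla W|}\Big(\|u_0-W(0)\|+\int_0^t\|F_W\|\,dt'\Big)\\
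&\le K\sqrt S\,e^{K\sqrt S-m_1S/2}+o(1).
\end{aligned}
\end{equation}
Letting $S\to\infty$ after $d\to\infty$ proves (\ref{conv}).

It remains to locate $\tau_\nu$. Define $\tau_*(t)$ by $\gamma(t,\tau_*)=0$ for $t\ge t_*$, and let $\tau_*=0$ earlier. The gap $\tau_\nu-\tau_*$ is positive for $t>0$. While it exceeds $\eta$ it grows at a rate of at most $C\nu/\eta$, so it tends to zero with $\nu$, uniformly on bounded time intervals. After $t_*$ one has $d\tau_*/dt\ge c$, and $\gamma$ is comparable to the gap. The gap then shrinks at a rate of at least $c/2$ whenever it exceeds $C\nu$. Hence, at a fixed $t>t_*$ and for small $\nu$,
\begin{equation}
0<\tau_\nu-\tau_*\le C\nu .
\label{gap}
\end{equation}
Below, $t$ has this fixed value. I take $r_0$ small, and the constant in $C\nu\le r$ large enough that the gap is at most $r$.

The first statement now follows quickly. By (\ref{heat}) and (\ref{conv}), $\|e^{s\Lambda}u\|^2=\cE(\tau')+o(1)$, where $s=\int_{\tau_\nu}^{\tau'}\gamma$. This is the Laplace transform of the distribution of energy over $m$. The limit is continuous at $s=0$, so the distribution converges weakly. A solenoidal Fourier mode $\hat u$ contributes to $d\,D_2(r)$ the average over $\omega$ of $2d\,|\omega\cdot\hat u|^2(1-\cos rk\cdot\omega)$. This is at most $4|\hat u|^2$. It tends to $2(1-e^{-mr^2/2})|\hat u|^2$, uniformly for bounded $m$, because orthogonal components of $\sqrt d\,\omega$ become independent Gaussians. Therefore
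\begin{equation}
d\,D_2(r)=2[\cE(\tau_\nu)-\cE(\tau')]+o(1),\qquad r^2/4=\int_{\tau_\nu}^{\tau'}\gamma\,d\tau .
\end{equation}
Since $\gamma$ is comparable to $\tau-\tau_*$, (\ref{gap}) shows that $\tau'-\tau_\nu$ is comparable to $r$. This proves (\ref{one}). It also justifies calling $\nu\ll r\ll1$ an inertial range. As $\nu\to0$ the energy tends to $\cE(\tau_*(t))/2$, which decreases at a nonzero rate, while the energy stored below the scale $r$ is only of order $r$.

The second statement is the heart of the matter. An estimate in mean square, such as (\ref{conv}), seems to say nothing about events of exponentially small probability. The way around this is to construct an exceptional \emph{pair} of points, each of which is by itself uniformly distributed. I do so with a diffusion that runs mainly along the directions of large strain.

Choose $\tau$ so that
\begin{equation}
\gamma=\gamma(t,\tau)=\tfrac12\,q^{1/4}r^{1/2}.
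\label{choice}
\end{equation}
This is small, and the condition $q\ge Cr^2$ makes $\gamma/r$ as large as desired. In particular $\tau>\tau_\nu$. By (\ref{heat}) and (\ref{conv}) there is a smoothing time $s_1>0$ such that $\bar u=e^{s_1\Lambda}u$ obeys $\|\bar u-v\|=o(1)$, where now $v=v(t,\tau)$. Define
\begin{equation}
\hat J=\gamma^{3/2}J,\qquad\Sigma=\hat J+\hat J^T,\qquad M=\chi^2(\Sigma+\Sigma^2)^2 .
\end{equation}
On a bulk, (\ref{rmt}) gives $|\hat J|\le C$ and $\tr\hat J\hat J^T\le2\gamma^2$. By the Cauchy-Schwarz inequality, $\tr M\le C\gamma^2$ there. All limiting traces of products are nonnegative, so
\begin{equation}
\tr\Sigma M=\tr(\Sigma^3+2\Sigma^4+\Sigma^5)\ge4\tr(\hat J\hat J^T)^2-o(1)=4\gamma^2-o(1).
\end{equation}
Since $M$ is symmetric, $\tr JM=\frac12\gamma^{-3/2}\tr\Sigma M$. Using $t\nabla v=I-J$, and bounding everything by $K$ outside the bulk, I obtain for large $d$
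\begin{equation}
\la(\tr M)^2\ra\le C\gamma^4,\quad\la\tr(\nabla v\,M\,\nabla v^T)\ra\le C\gamma^{-1},\quad-\la\tr(\nabla v\,M)\ra\ge c\gamma^{1/2}.
\label{traces}
\end{equation}

Keep $t$ frozen, and consider the diffusion with generator $\mathcal L=d^{-1}\nabla\cdot M\nabla$. Its coefficients, including the square root $\chi(\Sigma+\Sigma^2)$ of $M$, are smooth and periodic. It preserves the uniform distribution exactly. The drifts of the position and of $v$ are $\mathcal Lx=d^{-1}\nabla\cdot M$ and $\mathcal Lv=d^{-1}\nabla\cdot(M\nabla v^T)$, where the divergence acts on the first index. Both are bounded by $K$. On $\Omega$, they are sums of terms $d^{-1}\nabla\cdot\Pi$, where $\Pi$ is a product of at most five factors $\hat J$ and $\hat J^T$. The coefficients are at most $C$ for $\mathcal Lx$ and at most $C\gamma^{-3/2}$ for $\mathcal Lv$.

To estimate such a term, use $\partial_jJ=-tJ(\partial_jG)J$ with $\partial_jG_{lk}=\sum_sJ_{sj}\partial_s\partial_kU_l$. If the derivative falls on the middle factor of $\Pi=\Pi_1\hat J\,\Pi_2$, the result is $-t\gamma^{3/2}$ times the vector in (\ref{hessB}), with $R=\Pi_2^TJ^T$ and $N=J\Pi_1J$. This is negligible. If it falls on the middle factor of $\Pi=\Pi_1\hat J^T\Pi_2$, the result is $-t\gamma^{3/2}$ times the vector in (\ref{hessA}), with $R=\Pi_2^TJ$ and $N=J\Pi_1J^T$. By (\ref{rmt}), both $\tr R^TR$ and $|\tr N|$ are at most $C/\gamma$. The conditional mean square is thus at most $C\gamma^3\gamma^{-3}+K/d$. Equations (\ref{area}) and (\ref{det}) now give, for large $d$,
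\begin{equation}
\|\mathcal Lx\|\le C,\qquad\|\mathcal Lv\|\le C\gamma^{-3/2}.
\label{drift}
\end{equation}

Start the diffusion at a uniform point $x$, and run it for a time $\eta^2\gamma^2$, where $\eta$ is a small constant. Let $h$ be the displacement and $w=v(x+h)-v(x)$. From here on $\EE$ averages over all the randomness, including $u_0$. By It\^o's formula, $h$ and $w$ are sums of martingale parts $h_0$, $w_0$ and drift parts. Stationarity and (\ref{traces}) give
\begin{equation}
(\EE|h_0|^4)^{1/4}\le C\eta\gamma^2,\qquad(\EE|w_0|^2)^{1/2}\le C\eta\gamma^{1/2},\qquad-\EE\,h_0\cdot w_0\ge c\eta^2\gamma^{5/2}.
\end{equation}
The first bound uses Burkholder's inequality, whose constant does not depend on $d$. By (\ref{drift}) the drift parts have root mean square at most $C\eta^2\gamma^2$ and $C\eta^2\gamma^{1/2}$. They therefore change $\EE\,h\cdot w$ by at most $C\eta^3\gamma^{5/2}$. Let $A$ be the event $|h|\le\gamma^2$. Its complement has probability at most $C\eta^2$, and by H\"older's inequality contributes at most $C\eta^{5/2}\gamma^{5/2}$ to $\EE|h_0\cdot w_0|$. Fixing $\eta$ small enough, I conclude that
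\begin{equation}
-\EE\,1_A\,h\cdot[v(x+h)-v(x)]\ge c\gamma^{5/2}.
\label{pair}
\end{equation}

Next I pass from $v$ to $u$, and from special directions to all directions. Let $Z_1$ and $Z$ be independent Gaussian vectors with covariances $2s_1I/d$ and $r^2I/d$. Put $X=x+Z_1$ and $H=h+Z$. For given $u_0$, both $X$ and $X+H$ are uniform in the box. Incompressibility and Gaussian integration by parts show that $Z\cdot u(y+Z)$ averages to zero for every $y$, and $Z\cdot u(X)$ averages to zero by independence. Hence
\begin{equation}
-\EE\,1_A\,H\cdot[u(X+H)-u(X)]=-\EE\,1_A\,h\cdot[(e^{r^2\Lambda/2}\bar u)(x+h)-\bar u(x)] .
\label{lin}
\end{equation}
Since $x$ and $x+h$ are uniform, replacing $\bar u$ by $v$ costs $o(1)$. Removing the factor $e^{r^2\Lambda/2}$ then costs at most $\gamma^2r^2\|\Lambda v\|\le Cr^2\gamma^{1/2}$. This is less than half of the right side of (\ref{pair}), because $\gamma/r$ is large. So (\ref{lin}) is at least $c\gamma^{5/2}$.

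On $A$ one has $|h|\le q^{1/2}r/4\le r/4$, and $|Z|=r+o(1)$ in probability. Thus, apart from an event of probability $o(1)$, the length $|H|$ lies between $r/2$ and $2r$, and both $X$ and $X+H$ lie in the given bulk $\cB$. The excluded event contributes $o(1)$ to (\ref{lin}), by the Cauchy-Schwarz inequality and $\|u\|\le1$. Let $\Phi(X,H)$ be the absolute longitudinal difference of $u$ between $X$ and $X+H$ when these conditions hold, and zero otherwise. I have shown that
\begin{equation}
\EE\,1_A\,\Phi(X,h+Z)\ge c\gamma^{5/2}/r .
\end{equation}
The shift by $h$ is removed by the argument behind Wang's dimension-free Harnack inequality \cite{wang}. H\"older's inequality for the density of the shifted Gaussian gives
\begin{equation}
\EE_Z\,\Phi(X,h+Z)\le\exp\Big(\frac{d\,|h|^2}{2(p-1)r^2}\Big)\,[\EE_Z\,\Phi(X,Z)^p]^{1/p}.
\end{equation}
On $A$ the exponent is at most $p/[32(p-1)]$, which is bounded. Now average over the remaining variables. The point $X$ is uniform, and $Z$ is isotropic and independent of $X$ and $u$, so $\EE\,\Phi(X,Z)^p$ is an average of $D_p^{\cB}(r')$ over $r/2\le r'\le2r$. By (\ref{choice}), $\gamma^{5/2}/r$ is a constant times $q^{5/8}r^{1/4}$. This proves (\ref{two}). Because of the sign in (\ref{lin}), the bound already holds for the negative, or compressive, velocity differences alone.

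Finally I show that $1/4$ cannot be lowered in the bulk. Return to $\tau=\tau_\nu$, so that $\|u-v\|=o(1)$. Let $\Omega_1$ be the part of $\Omega$ where $|\Theta|\le d$ and $|U(a)|\le2$. It is a bulk by (\ref{det}) and (\ref{area}). Put $\ell^2=2r$, and let $Z$ now have covariance $\ell^2I/d$. Say that $z$ is \emph{remote} from $x$ if both lie in $\Omega_1$, $|z-x|\le1$, and $|a(z)-a(x)|^2\ge\kappa\ell$. The constant $\kappa$ is chosen below.

To estimate the probability that $x+Z$ is remote from $x$, change variables to $a=a(x)$ and $b=a(x+Z)-a(x)$. The Jacobian is at most $d^2$. One has $Z=b+t[U(a+b)-U(a)]$ and $|b|\le1+4t$. The probability is therefore at most $d^2\int g_b(b)\,db$, taken over $\kappa\ell\le|b|^2\le(1+4t)^2$, where $g_b$ is the density of the Gaussian vector $Z-t[U(b)-U(0)]$. Write $\rho=|b|^2$. Uniformly over this region, every eigenvalue of the covariance of that vector is $(1+o(1))[\ell^2+t^2\Gamma(\rho)]/d$, where
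\begin{equation}
\Gamma(\rho)=2\int(1-e^{-m\rho/2})\,e^{-2m\tau}d\mu .
\end{equation}
In polar coordinates, Stirling's formula bounds the integral by
\begin{equation}
e^{d\,o(1)}\max_\rho\,\exp\Big[-\frac d2(\theta-1-\ln\theta)\Big],\qquad\theta=\frac{\rho}{\ell^2+t^2\Gamma(\rho)} .
\end{equation}
Now $t^2\Gamma'(0)=1-\gamma<1$ and $\Gamma''\le-c$ on the range in question, so $t^2\Gamma\le\rho-c\rho^2$. Also $\ell^2\le\rho^2/\kappa^2$. For large $\kappa$ this gives $\theta\ge1+c\rho$, and hence $\theta-1-\ln\theta\ge c\kappa^2\ell^2$. I fix $\kappa$, depending only on $t$ and $\mu$, so that the probability is at most $e^{-4\ell^2d}$ for large $d$.

Let $\cB$ consist of the points $x\in\Omega_1$ with three properties: $|u(x)-v(x)|\le\ell^{1/2}$; the point $x+Z$ is in $\Omega_1$ with probability at least $3/4$; and it is remote from $x$ with probability at most $e^{-3\ell^2d}$. The probabilities here refer to $Z$ alone. By Markov's inequality $\cB$ is a bulk.

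Take $x,y\in\cB$ with $|x-y|\le\ell^2$. Consider the set of $z\in\Omega_1$ that are within distance $1/2$ of $y$ and are not remote from $y$. For large $d$ it contains $y+Z$ with probability at least $1/2$. By the Cauchy-Schwarz inequality for the shifted Gaussian, it contains $x+Z$ with probability at least
\begin{equation}
\tfrac14\exp(-d\,|x-y|^2/\ell^2)\ge\tfrac14\,e^{-\ell^2d}>e^{-3\ell^2d}.
\end{equation}
So it contains a point that is not remote from $x$ either, and $|a(x)-a(y)|\le2(\kappa\ell)^{1/2}$. Since $tv=x-a$, this gives $|u(x)-u(y)|\le C\ell^{1/2}$, which is (\ref{three}).

I should be clear about what has not been proved. The dimension needed in these estimates depends on the Reynolds number. They show that, for any prescribed number of decades, every sufficiently large $d$ has an inertial range of that width on which K41 fails. They do not exclude a further range, at fixed $d$ and still higher Reynolds number, below a scale that shrinks as $d$ grows. They say nothing specific about $d=4$ or $d=6$, and they concern decaying rather than stationary turbulence. The exponent $p/4$ is exact only in the bulk, and rare regions of space may make the unrestricted moments larger still. The departure from Gaussian moments in (\ref{two}) begins at $p\sim dr^2$, which would be of order one at $r\sim d^{-1/2}$. This suggests strong intermittency at all orders below that scale, as in the conjecture of \cite{ffo}, but that is an extrapolation.

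In conclusion, I have shown that raising the dimension does not make decaying Navier-Stokes turbulence self-similar. The second moment scales with exponent $1/2$ per power of the velocity, while moments of order proportional to $d$ scale in the bulk with exponent $1/4$. The Kolmogorov value lies between the two and describes neither. If a critical dimension of the kind proposed in \cite{nelkin} exists, its K41 regime must retreat to ever smaller scales as $d$ increases.

\end{document}
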